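\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\alsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\claim}[2]{\begin{quote}\textbf{(#1)} \itshape #2\end{quote}}

\begin{document}

\title{The $\su(2|3)$ Dynamic Spin Chain at All Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\su(2|3)$ sector of planar $\mathcal N=4$ gauge theory is a spin chain whose interactions change the number of sites. Its Hamiltonian is known to three loops, and its integrability has been inferred from degeneracies or assumed. We construct such a chain to all orders in the coupling and prove that it has infinitely many commuting local charges. The method is to deform the action of the whole Yangian, up to boundary terms, and to show that every obstruction vanishes or can be cancelled. One of the resulting chains has the three-loop Hamiltonian of gauge theory. All statements hold order by order on sufficiently long chains.
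\end{abstract}

\section{Introduction and conclusions}

At one loop, the planar dilatation operator of $\mathcal N=4$ super Yang--Mills theory is the Hamiltonian of an integrable spin chain \cite{MZ}. At higher loops the interactions reach further along the chain \cite{BKS}, and they create and destroy sites. Both effects occur in the $\su(2|3)$ sector. Beisert \cite{B} looked for deformations $J(g)$ of the free representation of this algebra which have at most $k+2$ legs at order $g^k$. He determined the Hamiltonian to three loops by computer algebra. Finding that parity pairs stay degenerate, he conjectured the existence of local charges with
\begin{equation}\label{int}
[J(g),\Q_r(g)]=[\Q_r(g),\Q_s(g)]=0 .
\end{equation}

Several partial results have followed. The charge $\Q_3$ was constructed at its first two non-trivial orders \cite{AF}. Yangian symmetry was shown at two loops in the $\su(2|1)$ subsector, where the length is fixed \cite{Z}. The two-magnon S-matrix is known to all orders up to a phase \cite{B05}, but the Bethe equations derived from it assume integrability. For chains of fixed length with undeformed Lie symmetry there is a general theory \cite{BK,BE}, including an all-orders construction \cite{BBL}. Lax operators \cite{GP} and, at first order, the underlying quantum group \cite{SdL} have also been studied in that setting. These methods do not cover the dynamic chain, whose Hamiltonian is part of the symmetry algebra. The construction of its Yangian was posed as a problem in \cite{B08}. To our knowledge, \eqref{int} has not been proved even at two loops.

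\medskip
Here we prove the following. The relations are meant order by order in $g$, on cyclic chains that are long compared with the order.

\begin{enumerate}\itshape
\item[(i)] There is a parity-even representation $J(g)=\sum_k g^kJ_k$ of $\su(2|3)$ to all orders, in which $J_k$ is a local interaction with at most $k+2$ legs. The rotations are undeformed, all generators have definite classical dimension, and the energy shift $\delta H(g)$ starts with the one-loop Hamiltonian of gauge theory.
\item[(ii)] For every $r\ge2$ there is a local charge $\Q_r(g)$ of parity $(-1)^r$ and classical dimension zero, with at most $2r+k$ legs at order $g^k$, such that \eqref{int} holds. At $g=0$ it is the $r$-th one-loop charge, up to a multiple of the length. There is also a commuting family of transfer matrices $\mathcal T(u,g)$, as a series in $1/u$, which commutes with all $J(g)$ and $\Q_r(g)$.
\item[(iii)] Besides similarity transformations and redefinitions of $g$, the construction has $\lfloor j^2/4\rfloor$ free coefficients at order $g^{2j}$. For one value of the first coefficient, $\delta H(g)$ agrees through three loops with the gauge theory Hamiltonian of \cite{B}, up to a similarity transformation.
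\end{enumerate}

In particular, the three-loop Hamiltonian of \cite{B} is integrable and has an integrable continuation to all loops. We do not treat wrapping interactions or convergence. Nor do we prove that gauge theory stays within our family beyond three loops.

The proof uses obstruction theory in the sense of Gerstenhaber \cite{G}. We deform the action of the Yangian and, as in \cite{DNW,BE}, require its relations only up to boundary terms. The advantage of the Yangian over $\su(2|3)$ is that its obstruction groups are small and can be computed for interactions of any range. At even orders the obstructions are excluded by two reflection symmetries. At odd orders they are cancelled by an inhomogeneity introduced one order earlier.

Section~\ref{model} sets up the deformation problem, and Section~\ref{tree} computes the cohomology of the free chain. The deformation is constructed in Section~\ref{loops} and the charges in Section~\ref{integ}. Section~\ref{three} compares with \cite{B}, and Section~\ref{out} lists open questions.

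\section{The Model}\label{model}

\subsection{States and Algebra}

\paragraph{States.} A spin lies in $V=\CC^{3|2}$, which is spanned by bosons $\phi_{1,2,3}$ and fermions $\psi_{1,2}$. We write $V^n$ for the tensor power and $\Pi$ for the graded permutation. Signs due to the grading are implicit. States are cyclic words. An interaction is a map $V^n\to V^m$, summed over all positions. It has $n+m$ legs and changes the length $L$ by $\nu=m-n$.

We work with the complex algebra $\g=\alsl(3|2)$. Its even part $\g_0$ consists of the rotations $\alsl_3\oplus\alsl_2$ and the classical dimension $H_0$. In the interacting representation the generator $H_0$ becomes $H_0+\frac32\delta H(g)$.

\paragraph{Yangian.} The Yangian of $\mathfrak{gl}(3|2)$ is generated by a matrix $T(u)=1+\sum_{r\geq1} T^{(r)}u^{-r}$ with
\[
R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v),\qquad R(u)=1+\Pi/u,
\]
and with the matrix coproduct. Let $Y$ be the Hopf subalgebra fixed by all rescalings $T(u)\mapsto f(u)T(u)$. We use the following facts \cite{Gow}.
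\begin{itemize}
\item $Y$ is generated by the matrix $\tilde T(u)$ obtained by rescaling $T(u)$ to unit quantum Berezinian.
\item For the filtration $\deg T^{(r)}=r-1$ one has $\mathrm{gr}\,Y=U(\g[t])$.
\item $Y$ contains $U(\g)$. The evaluation map $T(u)\mapsto1+T^{(1)}/u$, with the unit matrix of $\mathfrak{gl}(3|2)$ sent to $1$, is a left inverse of this inclusion.
\end{itemize}
The module $V(z)$ is defined by $T(u)\mapsto R(u-z)$, and $V$ means $V(0)$. Both $V$ and the trivial module are pulled back from $\g$ by evaluation.

\subsection{Interactions}

Let $C^p_{n,m}$ be the space of $\g_0$-equivariant linear maps $Y^{\otimes p}\to\mathrm{Hom}(V^n,V^m)$. These cochains are automatically even. They can be juxtaposed along the chain or composed as operators:
\[
(XZ)(y)=\sum X(y_{(1)})\otimes Z(y_{(2)}),\qquad (X\circ Z)(y\otimes y')=X(y)\,Z(y').
\]
The unit for juxtaposition is the counit $1\in C^p_{0,0}$. Let $\ell_0(y_1,\dots,y_p)$ be the action of $y_1\cdots y_p$ on one site, and put
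\[
e=1-\ell_0,\qquad \rho_0=e^{-1}=\sum_{n\ge0}\ell_0^n,\qquad \hat X=\rho_0X\rho_0 .
\]
Thus $\rho_0$ is the free action on open chains of all lengths. For $p=0$ it is the identity $\id$, and $\hat X$ is the sum of $X$ over all positions.

The Hochschild differential is
\[
dX=\rho_0\circ X+\sum_{i=1}^p(-1)^iX(\dots,y_iy_{i+1},\dots)+(-1)^{p+1}X\circ\rho_0 .
\]
Since $\g_0$ acts semisimply, and trivially on cohomology, equivariance does not affect the cohomology. It is $E^p_{n,m}=\Ext^p_Y(V^n,V^m)$, and composition induces the Yoneda product. Juxtaposition with $\ell_0$ adds a spectator site and commutes with $d$.

\paragraph{Gauge transformations.} The lattice derivative is $\partial a=a\ell_0-\ell_0a=ea-ae$.

\claim{A}{The kernel of $\partial$ on $C^p_{n,m}$ is $\CC\ell_0^n$ if $n=m$, and zero otherwise.}

The coalgebra $Y^{\otimes p}$ is connected for the filtration $\deg T^{(r)}=r$. Hence the matrix element $\langle\phi_1|\ell_0|\phi_1\rangle$ is invertible under convolution. If $n,m\ge1$, take this matrix element of $\ell_0a=a\ell_0$ on the first site. This gives $a=w\ell_0$, and then $\partial w=0$. So we may assume $n=0$ or $m=0$. If exactly one of them vanishes, take $y$ of lowest degree with $a(y)\neq0$. Then $a(y)\otimes1=1\otimes a(y)$, which is impossible.

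If $n=m=0$, evaluate $a$ on a product $\tilde T_1(u_1)\cdots\tilde T_N(u_N)$, distributed in order over the $p$ arguments. The resulting matrix commutes with $R_{10}(u_1)\cdots R_{N0}(u_N)$. Put $u_i=1/(\varepsilon c_i)$ with distinct $c_i\ne0$. At first order in $\varepsilon$, the entries of this product in the space $0$ give $\sum_ic_ix^{(i)}$ for all $x\in\g$. Their commutators give $\sum_ic_i^jx^{(i)}$ for all $j\geq1$, hence every $x^{(i)}$. The commutant is therefore scalar in this limit, and by semicontinuity it is scalar for generic $u_i$. Thus $a$ vanishes on the ideal generated by the non-scalar part of $\tilde T$. A scalar matrix of unit Berezinian equals $1$, so this is the augmentation ideal. This proves (A).

It follows that, for sums of cochains with at most $k$ legs,
\begin{equation}\label{ker}
ea=be\quad\Longrightarrow\quad a=\lambda+we,\quad b=\lambda+ew,
\end{equation}
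where $\lambda\in\CC$ and $w$ has at most $k-2$ legs. Indeed, by adding spectators on the right, write $a=\bar a+we$ with $\bar a$ of a single size for each $\nu$. Then $\partial\bar a$ is of the form $a'e$. A non-zero $a'e$ never has a single size, so $\partial\bar a=0$ and (A) applies.

The local terms available at order $g^k$ form the complex
\begin{equation}
\Loc^p_k=\bigoplus_{n+m=k+2,\ n,m\ge1}C^p_{n,m}\big/\partial C^p_{n-1,m-1}.
\end{equation}
Shorter terms are mapped to $\Loc_k$ by adding spectators. The terms which become zero are exactly the $ea+be$, where $a$ and $b$ have at most $k$ legs.

\paragraph{Reflections.} Consider the automorphism $T(u)\mapsto T(-u)^{-1}$ and the anti-automorphism $\tau$ which supertransposes $T(u)$. They commute, preserve $Y$ and reverse the coproduct. The first fixes $\g$ and maps $V(z)$ to $V(-z)$. The second identifies $V(z)$ with its dual.

\emph{Parity} $P$ applies the first map to the arguments of a cochain, reverses the sites, and multiplies by $(-1)^\nu$. The \emph{half-turn} $\Theta$ applies $\tau$ to the arguments, reverses both the arguments and the sites, and transposes. These are commuting involutions which fix $\ell_0$. Both reverse juxtaposition. Composition is preserved by $P$ and reversed by $\Theta$. Consequently, on $p$-cochains,
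\begin{equation}\label{signs}
P\partial=-\partial P,\quad \Theta\partial=-\partial\Theta,\quad Pd=dP,\quad \Theta d=(-1)^{p+1}d\Theta .
\end{equation}

\subsection{Tilings}

Give a term of order $g^k$ with $N$ legs the \emph{weight} $k-N$. All weights will be even. A \emph{boundary factor} is a series $A=1+O(g)$ of weight $\ge0$. A \emph{tiling} is a series
\begin{equation}
\rho=A\,(1-\ell)^{-1}B,\qquad \ell=\ell_0+g\ell_1+g^2\ell_2+\dots,
\end{equation}
where $A,B$ are boundary factors, $\ell$ has weight $\ge-2$, and each term of $\ell$ has both incoming and outgoing legs. It is a sum over all ways to cover the chain by blocks, a length-changing version of a matrix product operator. We write $\rho'\sim\rho$ if $\rho'=A\rho B$ for some boundary factors.

At times we adjoin parameters $\epsilon$ with $\epsilon^2=0$, each counted as a fixed positive power of $g$. The arguments of this section are unchanged by this.

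\claim{B}{The composition of two tilings is a tiling, and composition respects $\sim$.}

A term in $A(1-\ell)^{-1}B\circ A'(1-\ell')^{-1}B'$ consists of two rows of blocks which cover the intermediate state. Call a position a \emph{cut} if both rows have a junction between blocks there. Splitting at all cuts gives
\[
A''(1-\kappa)^{-1}B''+W .
\]
Here $\kappa$ collects the clusters between neighbouring cuts and depends only on $\ell,\ell'$. The two end clusters form $A''$ and $B''$, and $W$ collects the terms without a cut.

A cluster with $i$ blocks from $\ell,\ell'$ and $N$ intermediate sites has weight at least $2N-2i$. Its junctions lie at distinct positions, except at the cuts. Hence $N\ge i-1$ for $\kappa$, $N\ge i$ for $A''$ and $B''$, and $N\ge i+1$ for $W$. The weights are thus at least $-2$, $0$ and $2$. Finally, $W$ is absorbed by replacing $A''$ with the boundary factor $A''+WB''^{-1}(1-\kappa)$. This proves (B).

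\paragraph{Discrepancies.} If $\rho'\sim\rho$ modulo $g^k$, then $\rho'-A\rho B=g^k\hat c+O(g^{k+1})$. Comparing inverses shows that $c$ defines an element $\delta_k(\rho',\rho)\in\Loc_k$, which we call the \emph{discrepancy}.

\claim{C}{The discrepancy does not depend on $A,B$. It vanishes if and only if $\rho'\sim\rho$ modulo $g^{k+1}$.}

For the first statement it suffices to take $\rho'=\rho$. With $F=\rho^{-1}$ we then have $FA^{-1}-BF=g^kc+\dots$. The equation $Fa=bF$ has the exact solutions $(a,b)=(\lambda+wF,\lambda+Fw)$. By \eqref{ker}, subtracting such solutions removes all terms of $(A^{-1},B)$ below order $k$. What remains gives $c=ea-be$, which is zero in $\Loc_k$. The second statement follows by adjusting $A,B$ at order $k$.

By (B) and (C), discrepancies add along chains of tilings, and
\begin{equation}\label{leib}
\delta_k(\rho'\circ\chi',\rho\circ\chi)=\delta_k(\rho',\rho)\circ\rho_0+\rho_0\circ\delta_k(\chi',\chi).
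\end{equation}
They also commute with $P$, with $\Theta$, and with pulling back along the product $\mu$ of $Y$.

\subsection{The Deformation Problem}\label{closed}

We shall construct a tiling $\rho$ with one argument, invariant under $P$ and $\Theta$, such that
\begin{equation}\label{rep}
\rho\circ\rho\sim\mu^*\rho .
\end{equation}
This says that $\rho(y)\rho(y')=\rho(yy')$ up to boundary terms.

\paragraph{Cyclic states.} Let a map $V^n\to V^m$ act on cyclic words of length exactly $n$ by applying it to all $n$ rotations. For a cocommutative argument $y$, the cochains $XZ$ and $ZX$ then act in the same way. Define $\langle\rho\rangle(y)$ as the action of $(\log\rho)(y)$. For $\rho=(1-\ell)^{-1}$ we have $\log\rho=\sum_N\ell^N/N$, which counts each covering of the closed chain by blocks once.

Modulo commutators, $\log(A\rho B)=\log A+\log\rho+\log B$. At order $g^k$ the outer terms act only on lengths $L\le k$. So equivalent tilings agree on long chains. Moreover, at order $g^k$ at most $k$ blocks differ from $\ell_0$, so two coverings of a long chain always have a cut. The decomposition in (B) then gives
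\begin{equation}\label{mult}
\langle\rho\rangle(y)\,\langle\rho'\rangle(y')=\langle\rho\circ\rho'\rangle(y\otimes y').
\end{equation}
A solution of \eqref{rep} therefore represents the algebra of cocommutative elements of $Y$ on long cyclic chains. This algebra contains $U(\g)$ and the coefficients of $\mathrm{str}\,\tilde T(u)$, which commute with each other and with $\g$. We obtain generators $J(g)$ and commuting transfer matrices $\mathcal T(u,g)$.

\paragraph{Locality.} By \eqref{rep} and \eqref{leib}, the first discrepancy $c$ between $\rho(1)$ and $\id$ obeys $2c=c$. So $\rho(1)=\id$ after an equivalence. An element $x\in\g$ is primitive, and hence $\rho(x)=\hat J_x$ with $J_x=-\rho^{-1}(x)$. This is a local interaction with at most $k+2$ legs at order $g^k$, and $\langle\rho\rangle(x)$ is its sum over positions.

For $x\in\g_0$, equivariance shows that $\delta J_x=J_x(g)-J_x(0)$ commutes with all generators. For $x,x'\in\g_0$ this gives $\delta J_{[x,x']}=-[\delta J_x,\delta J_{x'}]$. By induction on the order, the rotations are undeformed.

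\section{Tree-Level}\label{tree}

We need $E^p_{n,m}$ for $p\le3$. We first solve the analogous problem for the current algebra.

\subsection{Currents}

Consider the polynomial functions of a vector $(x,\xi)\in V[t]$ and a covector $(\tilde x,\tilde\xi)\in V^*[t]$, where $x,\tilde x$ are the bosonic triplets. The cochain complex of $\g[t]$ with these coefficients is freely generated by the Taylor coefficients of $x,\xi,\tilde x,\tilde\xi$ and of the ghost
\[
c=\begin{pmatrix}c_3&\gamma\\ \tilde\gamma&c_2\end{pmatrix},\qquad \mathrm{tr}\,c_3=\mathrm{tr}\,c_2,\qquad dc=-c^2 .
\]
The off-diagonal ghosts are commuting variables. Form the $3\times3$ matrices $G=(\gamma,x)$ and $\tilde G=\binom{\tilde\gamma}{\tilde x}$, and put
\[
M=\tilde GG,\qquad D=\det G,\qquad \tilde D=\det\tilde G .
\]
The pairing $\pi(t)$ of vector and covector is a cocycle of degree zero. The determinant $D(t)$ is a cocycle of degree two: it transforms with $\mathrm{tr}\,c_3-\mathrm{tr}\,c_2=0$, and shifting $x$ by $\gamma\xi$ does not change it. The same holds for $\tilde D(t)$. In degree three there is $\zeta=\mathrm{str}\,c(0)^3$.

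\claim{D}{In degrees $\le3$ the cohomology is a free module over the polynomial ring in the coefficients of $\pi$. A basis consists of $1$, the coefficients of $D$ and $\tilde D$, and $\zeta$.}

\paragraph{Reduction to invariants.} We use two results on graded $\alsl_3$-integrable $\alsl_3[t]$-modules.
\begin{itemize}
\item The module $\Sym(\CC^3\otimes\CC^3[t])$, with $\alsl_3[t]$ acting on one index, has a filtration by global Weyl modules \cite[Theorem B]{FKM}.
\item Global Weyl modules are filtered by local ones, and all higher $\Ext$ groups from a global Weyl module to the dual of a local one vanish. This is due to Chari--Ion, Khoroshkin and Kleshchev; see \cite[Sections 1.3 and 2]{KL}.
\end{itemize}
The filtrations are finite in each degree. Hence $\HH^i(\alsl_3[t],\alsl_3;\CC[G,\tilde G])=0$ for $i>0$. By the Hochschild--Serre spectral sequence, our cohomology relative to $\alsl_3$ is computed by the subcomplex
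\begin{equation}\label{sub}
I\otimes{\textstyle\bigwedge}[c_2,\xi,\tilde\xi],\qquad I=\CC[G,\tilde G]^{\alsl_3[t]} .
\end{equation}

\paragraph{The invariants.} We show that $I$ equals $I'=\CC[M,D,\tilde D]/(\det M-D\tilde D)$, where all Taylor coefficients are included (compare \cite{LS}). We may truncate modulo $t^{N+1}$.

Let $M(t)$ be the matrix of multiplication by $f(s)=\sum_{i=0}^Nf_is^i$ on $\CC[s]$, regarded as a module over $\CC[t]$ with $t=s^3$. The order of $\det M$ in $t$ equals the order of $f$ in $s$. So on this $(N+1)$-dimensional space the $N+1$ coefficients of $\det M$ vanish together only at the origin. They therefore form a regular sequence. By homogeneity, so do the coefficients of $\det M-D\tilde D$ followed by $D(0)$ and $\tilde D(0)$.

Where $D(0)\neq0$, the current group brings $G$ to the form $\mathrm{diag}(1,1,D)$. Thus $I$ and $I'$ agree after inverting $D(0)$, and likewise after inverting $\tilde D(0)$. Since $D(0),\tilde D(0)$ is a regular sequence in $I'$, the two localisations intersect in $I'$. Hence $I=I'$.

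\paragraph{The remaining ghosts.} Filter \eqref{sub} by the number of odd generators. Up to signs, the leading differential is
\[
c_2\mapsto\tilde\gamma\gamma,\qquad \xi\mapsto\tilde\gamma x,\qquad \tilde\xi\mapsto\tilde x\gamma .
\]
This is the Koszul differential for the eight entries of $M$ other than $M_{33}=\tilde xx$. Resolve the relation of $I'$ by odd generators $\upsilon(t)$ of degree three, and eliminate the eight entries. We are left with
\[
\CC[M_{33},D,\tilde D]\otimes{\textstyle\bigwedge}[\upsilon],\qquad d\upsilon=-D\tilde D .
\]
The coefficients of $D\tilde D$ are linearly independent over $\CC[M_{33}]$. So there is no cohomology in degrees one and three, and degrees zero and two are exhausted by the cocycles $\pi,D,\tilde D$. Passing from relative to absolute cohomology adds $\HH^3(\alsl_3)\otimes\HH^0$, which is represented by $\zeta$. This proves (D).

\subsection{Open Chains}

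\claim{E}{Let $p\le3$.
\begin{enumerate}
\item $E^p_{n,m}=0$ for $|n-m|\ge2$.
\item $E^p_{n,n}=\bigwedge^p(\theta_1,\dots,\theta_n)$, with one further class $\zeta$ for $p=3$. In cohomology $\theta_r\ell_0=\ell_0\theta_r=\theta_r$, $\Theta\theta_r=\theta_r$ and $P\theta_r=(-1)^r\theta_r$.
\item $E^p_{n-1,n}=0$ for $p\le1$. The space $E^2_{n-1,n}$ is spanned by a $P$-odd class $\omega_n=\omega\ell_0^{n-1}=\ell_0^{n-1}\omega$. The map $E^1_{n,n}\to E^3_{n-1,n}$, $b\mapsto b\circ\omega_n$, is onto, and its kernel is a $P$-odd line.
\end{enumerate}}

Since $\Theta$ exchanges $E_{n,m}$ and $E_{m,n}$, we may take $m\le n$ in the proof.

\paragraph{A resolution.} Let $\Lambda_n=\CC[p_1,\dots,p_n]$ be the symmetric polynomials in $z_1,\dots,z_n$, where $p_r$ are the power sums. Consider $V(z_1)\otimes\dots\otimes V(z_n)$ with polynomial dependence on the $z_i$. Let $K_i$ exchange $z_i$ and $z_{i+1}$, and put $z=z_i-z_{i+1}$. By the Yang--Baxter equation, the operators
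\[
s_i=\Pi_{i,i+1}K_i+\frac{K_i-1}{z},\qquad \tilde s_i=\frac{1+z\,\Pi_{i,i+1}}{1+z}K_i
\]
commute with $Y$. They have the same invariants, because $z(s_i-1)=(1+z)(\tilde s_i-1)$.

The $s_i$ give the standard action of $S_n$ inside the degenerate affine Hecke algebra; compare \cite{GRTV}. Let $W_n$ be the module of invariants. Filtering by degree gives $\mathrm{gr}\,W_n=\Sym^n(V[t])$. Near the origin the $\tilde s_i$ give a semilinear action of $S_n$ which is trivial on the central fibre. Averaging a basis of $V^n$ shows that the completion of $W_n$ is free over that of $\Lambda_n$, with fibre $V^n$. So the Koszul complex of $p_1,\dots,p_n$ on $W_n$ resolves $V^n$. This gives a spectral sequence
\begin{equation}\label{ss}
\Ext^i_{\Lambda_n}(\CC,N_j^*)\ \Longrightarrow\ E^{i+j}_{n,m},\qquad N_j=\mathrm{Tor}^Y_j\big((V^m)^*,W_n\big).
\end{equation}
It consists of modules over $\Ext_{\Lambda_n}(\CC,\CC)=\bigwedge(\theta_1,\dots,\theta_n)$. The class $\theta_r$ acts by the Yoneda product with the first-order deformation of $V^n$ in the direction $p_r$.

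\paragraph{Degeneration.} Compute $N_j$ from the bar complex, with $(V^m)^*$ replaced, by means of $\tau$, by the Koszul complex of $W_m$. This complex has an exhaustive filtration bounded below. The associated graded complex is its analogue for $\g[t]$.

By (D), the homology of $\g[t]$ with values in $\Sym^n(V[t])\otimes\Sym^m(V^*[t])$ is as follows in degrees $\le3$. For $n=m$ it is $\Lambda_m$ in degrees $0$ and $3$. For $n=m+1$ it is $\Lambda_m[t]$ in degree $2$, dual to the coefficients of $\pi(t_1)\cdots\pi(t_m)D(t)$; here $p_1\in\Lambda_n$ acts as $t+\sum t_i$. Everything else vanishes. These modules are free over $\Lambda_m$, so the Koszul complex just takes the fibre at the origin. No two of the surviving degrees are adjacent. Hence the only $N_j$ with $j\le3$ that can be non-zero are
\begin{equation}\label{N}
n=m:\quad N_0=\CC,\ \ \dim N_3\le1;\qquad\quad n=m+1:\quad N_2\cong\CC[p_1].
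\end{equation}
This proves the first part of (E).

\paragraph{Equal lengths.} The quotient map $W_n\to V^n$ spans $N_0^*$, so the row $j=0$ of \eqref{ss} is the exterior algebra. Pull $\zeta$ back by evaluation and tensor it with the identity. This class is non-zero on $\alsl_3$, where the $\theta_r$ vanish. It therefore accounts for $N_3$.

The logarithm of the eigenvalue of $T_{11}(u)T_{22}(u)^{-1}$ on $\phi_1^{\otimes n}$ is
\[
n\log\frac{u+1}{u}+\sum_{r\ge1}\frac{p_r}{r}\big(u^{-r}-(u+1)^{-r}\big).
\]
The $p_r$ with $r>n$ are at least quadratic in $p_1,\dots,p_n$. So a class in $E^1_{n,n}$ is determined by the first variation of this expression. The variation is unchanged by a spectator on either side and by $\Theta$, while $P$ sends $z_i$ to $-z_i$. This proves the second part.

\paragraph{Adjacent lengths.} By (D), the cocycle $D(0)$ gives a non-zero class in $\Ext^2_\g(V,\CC)$. Pull it back by evaluation and apply $\Theta$. This defines $\omega\in E^2_{0,1}$, whose restriction to $\g$ is non-zero. The class $\omega\ell_0^{n-1}$ is non-zero as well. Indeed, on $\g$ the supertrace over the spectators returns $\omega$, because $\mathrm{sdim}\,V=1$.

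By \eqref{N}, $N_2$ is the coordinate ring of a curve $p_r=f_r(p_1)$. The curve passes through the origin, for otherwise \eqref{ss} would give $E^2_{n,n-1}=0$. In the coordinates $p_1$ and $p_r-f_r(p_1)$, the module $N_2^*$ is injective in the first variable and trivial in the others. So $E^2_{n,n-1}$ is one-dimensional and generates $E^3_{n,n-1}$ under the $\theta_r$. Only the tangent line of the curve acts as zero.

In particular $\ell_0\omega=\lambda\,\omega\ell_0$ in $E^2_{1,2}$ for some $\lambda$. Restrict to $\g$ and take the supertrace of the input with the last output. This gives $\omega=\lambda\,(\mathrm{sdim}\,V)\,\omega$, so $\lambda=1$. On $\g$, parity acts on $\omega$ only through $(-1)^\nu$, so $\omega_n$ is $P$-odd. Finally, the tangent line is $P$-stable and has a component along $\theta_1$, so it is $P$-odd. This completes the proof of (E).

\subsection{Local Interactions}

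The multiples of $\ell_0^n$ form a subcomplex with cohomology only in degree zero. By (A), each summand of $\Loc_k$ thus fits into an exact sequence
\begin{equation}\label{les}
E^p_{n-1,m-1}\xrightarrow{\partial}E^p_{n,m}\to\HH^p(\Loc_k)_{n,m}\xrightarrow{\beta}E^{p+1}_{n-1,m-1}\xrightarrow{\partial}E^{p+1}_{n,m}.
\end{equation}
Here $\beta[c]=[a]$ if $dc=\partial a$. By (E), $\partial$ vanishes in degrees $\le2$. In particular there is a cochain $\eta_+\in C^1_{1,2}$ with
\begin{equation}\label{eta}
d\eta_+=\partial\omega .
\end{equation}
We represent $\omega$ by a normalised $P$-odd cocycle, take $\eta_+$ to be $P$-even, and put $\eta_-=\Theta\eta_+$.

\claim{F}{For even $k$, the spaces $\HH^0(\Loc_k)$ and $\HH^1(\Loc_k)$ are $\Theta$-even, and no non-zero class in $\HH^2(\Loc_k)$ is invariant under both $P$ and $\Theta$.

For odd $k$, $\HH^0(\Loc_k)=0$ and $\HH^1(\Loc_k)$ is spanned by $\eta_\pm$. The space $\HH^2(\Loc_k)$ is confined to $\nu=\pm1$, and $\beta$ is injective on its $P$-even part.}

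Indeed, \eqref{signs} gives $\beta P=-P\beta$ and $\beta\Theta=(-1)^p\Theta\beta$ on $\HH^p$. For even $k$ only $\nu=0$ contributes. As $\Theta$ reverses products, it acts on $\bigwedge^p(\theta)$ with the signs $+,+,-,-$ for $p=0,1,2,3$. By \eqref{les}, $\HH^0$ and $\HH^1$ are $\Theta$-even.

Now let $o\in\HH^2$ be invariant. Then $\beta o$ is $P$-odd. Restriction to $\alsl_3$, where $\zeta$ is $P$-even, shows that $\beta o$ lies in $\bigwedge^3(\theta)$. It is also $\Theta$-even, so it vanishes. Hence $o$ lies in $\bigwedge^2(\theta)$, which is $\Theta$-odd, and $o=0$.

For odd $k$ the statement follows from (E) and \eqref{les}, because $\omega_n$ is $P$-odd.

\section{Higher Loops}\label{loops}

\subsection{First Order}

We set $\ell_1=\eta_++\eta_-$. By \eqref{eta}, this solves \eqref{rep} modulo $g^2$.

The only $\g_0$-equivariant map $\g\to\mathrm{Hom}(V,V^2)$ is the correction $Q_1$ of \cite{B}, which turns a fermion into two bosons. Its coefficient in $\eta_+$ is non-zero. Otherwise the antisymmetric part of $\partial\omega$, and hence of $\omega$, would vanish on $\g$. Likewise $\eta_-$ contains $S_1$. By \cite[Section 3]{B}, closure of the algebra gives $H_2=\alpha_1^2(1-\Pi)$, where $\alpha_1^2$ is twice the product of the two coefficients. We rescale $g$ so that $\alpha_1=1$.

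\subsection{Even Orders}

Suppose that $\ell_1,\dots,\ell_{k-1}$ are invariant under $P$ and $\Theta$, and that $\rho=(1-\ell)^{-1}$ solves \eqref{rep} modulo $g^k$. The obstruction
\[
o=\delta_k(\rho\circ\rho,\mu^*\rho)\in\Loc^2_k
\]
is then invariant. Compare $\rho(y)\rho(y')\rho(y'')$ with $\rho(yy'y'')$ in the two possible ways. By (C) and \eqref{leib},
\[
o(y,y')\rho_0(y'')+o(yy',y'')=\rho_0(y)\,o(y',y'')+o(y,y'y''),
\]
that is, $do=0$. Adding $g^k\ell_k$ to $\ell$ changes $o$ by $d\ell_k$. So if the class $[o]$ vanishes, we solve $d\ell_k=-o$, average $\ell_k$ over $P$ and $\Theta$, and proceed to the next order.

For even $k$ the class vanishes by (F).

\subsection{Odd Orders}

Let $k=2r-1\ge3$. By (F), $[o]=[o_+]+\Theta[o_+]$, where $o_+$ has $\nu=1$. We remove this class by changing the previous order.

Let $b\in C^1_{r,r}$ be a cocycle. It has $k+1$ legs, so it may be added to $\ell_{k-1}$. This changes $\rho$ by $g^{k-1}\rho b\rho$ modulo $g^{k+1}$. Since $db=0$, equation \eqref{rep} still holds modulo $g^k$, with the same boundary factors. The obstruction $o_+$ changes by a term $o'$ which is bilinear in $b$ and the first-order data $(\eta_+,\omega)$.

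We can thus compute $o'$ with two auxiliary variables, $s^2=\epsilon^2=0$. Put
\[
\rho_\epsilon=(e-\epsilon b)^{-1},\qquad \rho_s=(e-\epsilon b-s\eta_+)^{-1}.
\]
Then $\rho_\epsilon$ is an exact representation on open chains, and
\begin{equation}\label{Om}
\Omega=\rho_s\circ\rho_s-\mu^*\rho_s=s\big(\omega\,(\mu^*\rho_\epsilon)-(\mu^*\rho_\epsilon)\,\omega\big)+s\epsilon\,\hat o' .
\end{equation}
Associativity gives $d_\epsilon\Omega=0$, where $d_\epsilon$ is the Hochschild differential for $\rho_\epsilon$.

The term $\omega\,(\mu^*\rho_\epsilon)$ would be a cocycle if $Y$ acted on its target by $\ell_0\rho_\epsilon$. The actual action is $\ell_0\rho_\epsilon+\epsilon b\rho_0$. Therefore
\[
d_\epsilon\big(\omega\,(\mu^*\rho_\epsilon)\big)=\epsilon\,a\rho_0,\qquad a=b\circ(\omega\ell_0^{r-1}).
\]
The mirror term gives $\epsilon\rho_0a'$ with $a'=b\circ(\ell_0^{r-1}\omega)$. By \eqref{Om}, $do'=-ea+a'e$, and so
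\begin{equation}\label{boost}
\beta[o']=-\,b\circ\omega_r .
\end{equation}

By (E) we can choose $b$ with $b\circ\omega_r=\beta[o_+]$. Both $\beta[o_+]$ and $\omega_r$ are $P$-odd, so $b$ can be taken $P$-even. Its class is $\Theta$-even, so it has an invariant representative. After this change, $[o_+]$ is $P$-even and $\beta[o_+]=0$. By (F) it vanishes.

This completes the induction. Together with Section~\ref{closed} it proves (i). The cocycle $b$ moves the inhomogeneities $z_i$ away from zero, as in the description of the $\su(2)$ sector in \cite{BDS}.

\subsection{Coefficients}

Two solutions which agree below order $k$ differ at order $k$ by an invariant cocycle in $\Loc^1_k$. Coboundaries are similarity transformations. For odd $k$ the only invariant class is $\eta_++\eta_-$, which is the redefinition $g\mapsto g+\alpha g^k$.

For $k=2j$, the sequence \eqref{les} gives two kinds of invariant classes. The first are the $P$-even elements of $E^1_{j+1,j+1}$. They are fixed at the next order, because \eqref{boost} is injective on them. The second are mapped by $\beta$ to the products
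\[
\theta_a\theta_b,\qquad 1\le a<b\le j,\quad a+b\ \text{odd}.
\]
These can be chosen freely, and there are $\lfloor j^2/4\rfloor$ of them. This proves the first half of (iii). The count agrees with that of the parity-even dressing coefficients $\beta_{a+1,b+1}$ in \cite{BK}.

\section{Integrability}\label{integ}

Let $X=\sum_kg^kX_k$ be a series of $\g_0$-invariant interactions, where $X_k$ has at most $2r+k$ legs. If $\epsilon$ counts as $g^{2r-2}$, then $\chi=\id+\epsilon\hat X$ is a tiling. We call $X$ a \emph{symmetry} of $\rho$ if
\begin{equation}\label{sym}
\chi\circ\rho\circ\chi^{-1}\sim\rho .
\end{equation}
Equivalently, $[\hat X,\rho]=a\rho+\rho a'$ with boundary terms $a,a'$. By \eqref{mult}, a symmetry commutes with $J(g)$ and $\mathcal T(u,g)$ on long cyclic chains.

\paragraph{Leading order.} Let $U(z)$ be the ordered product of $(1+z\Pi)/(1+z)$ over all links of the open chain. If $z$ counts as $g^2$, then $U$ and its operator inverse are tilings. By the Yang--Baxter equation, $U$ intertwines the chain with an inhomogeneity on the first site and the chain with the same inhomogeneity on the last site. Both actions are equivalent to $\rho_0$. Hence $U(z)^{-1}\circ U(z+\epsilon)$ preserves the class of $\rho_0$. On cyclic states its term linear in $\epsilon$ is the logarithmic derivative of the one-loop transfer matrix. So the $r$-th one-loop charge $X_0$ is a cocycle in $\Loc^0_{2r-2}$. By (F) we may take it $\Theta$-even.

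\paragraph{Higher orders.} Suppose that $X$ is $\Theta$-even and that \eqref{sym} holds below order $\epsilon g^k$. Both sides of \eqref{sym} solve \eqref{rep}. By \eqref{leib}, their discrepancy $c$ is therefore a cocycle. Since $\Theta$ reverses composition, it acts on the left side as $\epsilon\mapsto-\epsilon$, so $c$ is $\Theta$-odd. By (F),
\[
c=dX_k+\lambda(\eta_+-\eta_-),
\]
where $X_k$ can be taken $\Theta$-even, and $\lambda=0$ for even $k$. Adding $g^kX_k$ to $X$ removes the first term. Adding $-\lambda g^{k-1}L$ removes the second, because
\[
[L,\rho]=g(\hat\eta_+-\hat\eta_-)+O(g^2).
\]
Thus every one-loop charge extends to a $\Theta$-even symmetry. We define $\Q_r(g)$ as its component of parity $(-1)^r$.

\paragraph{Commutativity.} Let $X,X'$ be $\Theta$-even symmetries. The group commutator of $\chi$ and $\chi'$ is the tiling $\id+\epsilon\epsilon'[\hat X,\hat X']$, and it preserves the class of $\rho$. Its first discrepancy from $\id$ therefore lies in $\HH^0$. This discrepancy is $\Theta$-odd, so it vanishes by (F). Hence $[X,X']$ is a gauge transformation at every order. This proves (ii).

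\paragraph{The Hamiltonian.} The element $h=1+\epsilon H_0\in Y[\epsilon]$ is group-like. By \eqref{rep} and equivariance, conjugation by $\rho(h)$ and by $\rho_0(h)$ both take $\rho$ to the class of $y\mapsto\rho(hyh^{-1})$. So $\delta H$ is itself a $\Theta$-even symmetry, and one may choose $\Q_2=g^{-2}\delta H$.

\section{Three-Loop}\label{three}

Our solutions satisfy the assumptions of \cite{B}, so we can use the classification obtained there. Up to similarity transformations and redefinitions of $g$, the Hamiltonian is unique through two loops. At three loops it depends on three coefficients $\sigma_2,\sigma_3,\sigma_4$, and gauge theory corresponds to the origin. We show that our solutions fill the line
\begin{equation}\label{line}
\sigma_2=\sigma_3,\qquad \sigma_4=0 .
\end{equation}
It suffices to look at the $\su(2)$ sector of the fields $\phi_1,\phi_2$, with spin operators $\vec s_i$.

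\paragraph{Dispersion.} After a redefinition of $g$, the algebra fixes the energy of one magnon to be $\sqrt{1+8g^2\sin^2(p/2)}$ \cite{B05}. So the amplitude for a hop by three sites at order $g^6$ is that of gauge theory. In Table~3 of \cite{B}, the $\sigma$-terms contribute $2(\sigma_2-\sigma_3+\sigma_4)$ to this amplitude. This combination must vanish.

\paragraph{A parity pair.} Let $O_1,O_2,O_3$ be the sums over positions of $\Pi_{12}\Pi_{34}$, $\Pi_{13}\Pi_{24}$ and $\Pi_{14}\Pi_{23}$. We work modulo constants and single transpositions. For two flavours, a three-cycle plus its inverse then vanishes, and
\[
(ijkl)+(ijkl)^{-1}=\Pi_{ij}\Pi_{kl}+\Pi_{il}\Pi_{jk}-\Pi_{ik}\Pi_{jl}.
\]
The $\sigma$-terms of the same table become
\[
\sigma_2(-4O_2+4O_3)+\sigma_3(-2O_1+6O_2-8O_3)+\sigma_4(3O_1-3O_2+O_3).
\]
Take three magnons on seven sites, labelled by their cyclic distances. There is one $\su(2)$ primary of each parity:
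\[
|124\rangle-|214\rangle,\qquad 2|S\rangle-3|124\rangle-3|214\rangle,\qquad |S\rangle=|115\rangle+|133\rangle+|223\rangle .
\]
Applying the seven terms of each sum gives
\[
O_1|124\rangle=2|S\rangle+|124\rangle,\qquad O_{2,3}|124\rangle=|S\rangle+|124\rangle+3|214\rangle,
\]
while each of the three sums of transpositions gives $|S\rangle+3|124\rangle+|214\rangle$. These operators are symmetric and parity-even. Their eigenvalues on the two primaries are thus $(1,-3)$ for $O_1$, $(-2,2)$ for $O_{2,3}$, and $(2,2)$ for the transpositions.

The pair is degenerate in gauge theory \cite{B}, so in general it is split by $-20\sigma_4g^6$. For our solutions it stays degenerate. Indeed, the one-loop charge $\Q_3$ relates the two states \cite{BKS}, and through this order $[\delta H,\Q_3]=0$ involves at most six sites. Hence $\sigma_4=0$, and \eqref{line} follows.

\paragraph{The free coefficient.} It remains to show that the coefficient at order $g^4$ moves us along the line. Let $X=(1-\Pi)\otimes1$ and $X'=[\Pi_{12},\Pi_{23}]$ be three-site densities of the first two one-loop charges. By Section~\ref{integ}, $dX=\partial\vartheta$ and $dX'=\partial\vartheta'$ with cocycles $\vartheta,\vartheta'\in C^1_{2,2}$. On $\g$ these cocycles are scalar, hence zero. The cochain
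\[
c=X\circ(\vartheta'\ell_0)-(\ell_0\vartheta)\circ X'
\]
satisfies $dc=\partial(\vartheta\circ\vartheta')$, so it is a cocycle in $\Loc^1_4$. It is modelled on the bilocal deformations of \cite{BBL}.

Let $y\in Y$ be the level-one generator of $\su(2)$, with bilocal part $\sum_{i<j}\vec s_i\times\vec s_j$. One has $\vartheta(y)\propto\vec s_1$ \cite{DNW} and $X'\propto\vec s_1\cdot(\vec s_2\times\vec s_3)$. The first term of $c(y)$ does not involve site~3. The second is proportional to $\vec s_2X'$, which contains $\vec s_1\times\vec s_3$ with a non-zero coefficient. This structure transforms under $P$ and $\Theta$ like $y$, so the coefficient survives averaging. The correction by $\theta_2$ required at order five has range two and does not affect it either. We keep the name $c$ for the averaged and corrected cocycle. It still vanishes on $\g$.

Let $\rho'$ be a solution with discrepancy $c$ from $\rho$. The two Hamiltonians agree at order four because $c$ vanishes on $\g$. They agree at order five because $\HH^0(\Loc_5)=0$. Call their difference at order six $h_6$. Subtracting the two symmetry relations for $\delta H$, and using (C), gives
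\begin{equation}\label{diff}
[\hat h_6,\rho_0]+[\hat H_2,\hat c]=a\hat c+\hat ca'+\tilde a\rho_0+\rho_0\tilde a'
\end{equation}
with boundary terms $a,a',\tilde a,\tilde a'$.

Suppose that $\sigma_3$ were unchanged. Then $h_6=\lambda H_2+[Z,H_2]$ for a parity-even, rotation-invariant interaction $Z$ on three sites. In the $\su(2)$ sector $Z$ is a symmetric matrix, so the commutator is antisymmetric. But $h_6$ is symmetric, by invariance under $P$ and $\Theta$. Hence $h_6=\lambda H_2$ in this sector, and the first term of \eqref{diff} is a boundary term.

Now evaluate \eqref{diff} on $y$ and expand in products of spin operators far from the ends. On the right side, every product has at most two spins or lies within three adjacent sites. On the left side, $[\Pi_{01},\vec s_1\times\vec s_3]$ gives three spins on the sites $0,1,3$. The only other terms that stretch from $0$ to $3$ are non-trivial on site~2, so nothing cancels it. This is a contradiction.

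The coefficient of $c$ enters linearly through order six, so it moves $\sigma_3$ through all values. Choosing $\sigma_3=0$ gives the Hamiltonian of gauge theory. This completes the proof of (iii).

\section{Outlook}\label{out}

We have shown that the dynamic $\su(2|3)$ chain has an integrable continuation to all loops, with the interaction ranges expected from field theory. The construction is recursive, and a closed form for the blocks $\ell_k$ would be useful. It would also be good to derive the dressing phase directly from the classes $\theta_a\theta_b$.

The main open question is why planar Feynman diagrams should respect \eqref{rep} beyond three loops. If they do, Section~\ref{loops} leaves only finitely many numbers to be computed at each order.

Two extensions suggest themselves. The boundary factors, which we discarded, act on short closed chains and may carry information about wrapping. And the method should be tried on the full $\mathfrak{psu}(2,2|4)$ chain, where one needs the analogue of (E) for an infinite-dimensional spin.

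\end{document}
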